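\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\cb}{cb}
\DeclareMathOperator{\jcb}{jcb}
\DeclareMathOperator{\sym}{sym}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathcal A}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title{A Hadamard counterexample to the trilinear\\ operator space Grothendieck theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bri\"et and Palazuelos proved that the symmetrized completely bounded norm of a trilinear form on~$\ell_\infty^n$ can exceed its jointly completely bounded norm by a factor of order~$n^{1/8}$. We give a short elementary proof of their theorem, which also raises the factor to order~$n^{1/4}$. The example is a Hadamard matrix, indexed by a finite field and cut along the lines through the origin. Its analysis needs only the Cauchy--Schwarz inequality and the orthogonality of the rows.
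\end{abstract}

\section{Introduction}

Grothendieck's theorem~\cite{Gr53}, or GT, says that every bounded bilinear form on a pair of commutative $C^*$-algebras factors through a Hilbert space, at the cost of a universal constant in the norm. Pisier~\cite{Pi78} and Haagerup~\cite{Ha85} extended it to all $C^*$-algebras. This note concerns the version for operator spaces, in which the arguments of the form carry matrix coefficients. The survey~\cite{Pi12} covers the background and many applications.

\subsection{The operator space GT}

Let $\A_1,\dots,\A_k$ be $C^*$-algebras. A $k$-linear form $\Phi:\A_1\times\dots\times\A_k\to\C$ has two natural multilinear extensions to the algebras $M_d(\A_i)=\A_i\otimes M_d$. They send $(a_1\otimes X_1,\dots,a_k\otimes X_k)$ to
\[
\Phi(a_1,\dots,a_k)\,X_1\cdots X_k
\qquad\text{and}\qquad
\Phi(a_1,\dots,a_k)\,X_1\otimes\cdots\otimes X_k .
\]
The suprema over~$d$ of their norms are, respectively, the \emph{completely bounded norm} $\|\Phi\|_{\cb}$ and the \emph{jointly completely bounded norm} $\|\Phi\|_{\jcb}$. The first depends on the order of the arguments and the second does not. For a permutation $\pi\in S_k$, let $\Phi\circ\pi$ be the reordered form,
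\[
(\Phi\circ\pi)(a_{\pi(1)},\dots,a_{\pi(k)})=\Phi(a_1,\dots,a_k).
\]
The \emph{symmetrized completely bounded norm} of Oikhberg and Pisier~\cite{OP99} allows all orders at once:
\[
\|\Phi\|_{\sym}=\inf\Big\{\sum_{\pi\in S_k}\|\Psi_\pi\circ\pi\|_{\cb} \;:\; \Phi=\sum_{\pi\in S_k}\Psi_\pi\Big\}.
\]
It is always at least $\|\Phi\|_{\jcb}$. For $k=2$ there is a converse, proved by Pisier and Shlyakhtenko~\cite{PS02} under an exactness assumption and by Haagerup and Musat~\cite{HM08} in general.

\begin{theorem}[Operator space GT]\label{thm:osgt}
Every bilinear form $\Phi$ on a pair of $C^*$-algebras satisfies $\|\Phi\|_{\sym}\le 2\|\Phi\|_{\jcb}$.
\end{theorem}

\subsection{The trilinear case}

Pisier~\cite[Problem~21.3]{Pi12} asked whether Theorem~\ref{thm:osgt} holds for $k=3$ with some other constant. Bri\"et and Palazuelos~\cite{BP19} showed that it does not. They found forms on~$\ell_\infty^n$ with $\|\Phi\|_{\sym}\ge Cn^{c}\|\Phi\|_{\jcb}$, where $C>0$ is absolute and $c=1/8$. We give a simpler proof, with $c=1/4$.

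\begin{theorem}\label{thm:main}
For each integer $n\ge1$, some nonzero trilinear form $\Phi:\ell_\infty^n\times\ell_\infty^n\times\ell_\infty^n\to\C$ with coefficients in $\{-1,0,1\}$ satisfies
\[
\|\Phi\|_{\sym}\ge\tfrac12\,n^{1/4}\,\|\Phi\|_{\jcb}.
\]
\end{theorem}

This separation differs from the earlier one between $\|\Phi\|_{\jcb}$ and the ordinary norm $\|\Phi\|$, found in the study of tripartite Bell inequalities~\cite{PWPVJ08,BV13}. There one has to show that the jointly completely bounded norm is large, and here that it is small.

The only earlier proof known to us is that of~\cite{BP19}. It uses a sum over three-term progressions modulo a prime, weighted by a cubic phase. The upper bound on $\|\Phi\|_{\jcb}$ combines an estimate of a Gowers $U^3$-norm with a non-commutative generalized von Neumann inequality (see also~\cite{BBBLL19}), which takes three rounds of a matrix van der Corput lemma. The lower bound on $\|\Phi\|_{\sym}$ symmetrizes the form and evaluates it on the commuting contractions of Varopoulos~\cite{Va74}. A second argument for the lower bound, sketched in \cite[Section~2.4]{BP19} and credited there to a referee, avoids symmetrization by using identities for the Haagerup tensor product.

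From~\cite{BP19} we keep the idea of placing unimodular coefficients on a Latin square, and the first Cauchy--Schwarz step. The main simplification comes from a new example, for which that one step already produces Hadamard matrices. There is then nothing to iterate and no uniformity norm to define or estimate. Our lower bound is a special case of the referee's inequality, which we prove directly with matrix units. Neither half uses a theorem about operator spaces.

The individual tools are familiar. Reducing a trilinear oscillatory form to bilinear ones by one application of Cauchy--Schwarz is standard for scalar functions; see for instance Li~\cite{Li13}. The bilinear estimate we use is an operator form of Lindsey's lemma, of the kind behind the bound of Bavarian and Shor~\cite{BS15} for CHSH games over finite fields. The use of Steiner-type supports to build contractions goes back to Dixon~\cite{Di76}.

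Section~\ref{sec:proof} contains the whole proof. Section~\ref{sec:other} applies the same argument to the form of~\cite{BP19} and notes how large~$c$ could be.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

\subsection{Preliminaries}

Write $[n]=\{1,\dots,n\}$, and let $\Psi_{xyz}=\Psi(e_x,e_y,e_z)$ be the coefficients of a trilinear form~$\Psi$ on~$\ell_\infty^n$. Matrices carry the operator norm, and a \emph{contraction} is a matrix of norm at most~$1$. An element of the unit ball of $M_d(\ell_\infty^n)$ is an $n$-tuple of contractions, so
\begin{align*}
\|\Psi\|_{\cb}&=\sup\Big\|\sum_{x,y,z}\Psi_{xyz}\,X_xY_yZ_z\Big\|,\\
\|\Psi\|_{\jcb}&=\sup\Big\|\sum_{x,y,z}\Psi_{xyz}\,X_x\otimes Y_y\otimes Z_z\Big\|,
\end{align*}
with both suprema over all~$d$ and all contractions $X_x,Y_y,Z_z\in M_d$.

We use the Cauchy--Schwarz inequality in the following form. If $H=(H_{xy})$ is a scalar matrix and $A_x,B_y$ are square matrices of a common size, then
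\begin{equation}\label{eq:cs}
\Big\|\sum_{x,y}H_{xy}\,A_xB_y\Big\|
\le
\Big\|\sum_xA_xA_x^*\Big\|^{1/2}\,\|H\|\,\Big\|\sum_yB_y^*B_y\Big\|^{1/2}.
\end{equation}
Indeed, the sum on the left is the product of the block row $(A_x)_x$, the matrix $H\otimes\Id$ and the block column $(B_y)_y$. The right-hand side is the product of their norms.

\subsection{The example}

Let $N$ be the largest number of the form $2^m-1$ that is at most~$n$, so that $N\ge n/2$. Let $\F$ be the field with $2^m$ elements. Put $G=\F\setminus\{0\}$, and identify this $N$-element set with a subset of~$[n]$. Fix a nonzero $\F_2$-linear map $\lambda:\F\to\F_2$ and let $\chi(u)=(-1)^{\lambda(u)}$. Our form is
\begin{equation}\label{eq:form}
\Phi(f,g,h)=\sum_{x,y\in G}\chi(xy)\,f(x)\,g(y)\,h(x/y),
\qquad f,g,h\in\ell_\infty^n .
\end{equation}

We have $\chi(u+v)=\chi(u)\chi(v)$ and $\sum_{u\in\F}\chi(u)=0$. Hence, for $s\ne0$, the sign matrix $(\chi(sxy))_{x,y\in\F}$ has orthogonal rows, and its norm is $\sqrt{N+1}$. Deleting a row and a column gives
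\begin{equation}\label{eq:hadamard}
\big\|(\chi(sxy))_{x,y\in G}\big\|\le\sqrt{N+1}\qquad\text{for all } s\in G.
\end{equation}

\subsection{Bounding the jointly completely bounded norm}

\begin{proposition}\label{prop:upper}
The form~\eqref{eq:form} satisfies $\|\Phi\|_{\jcb}\le\sqrt2\,N^{7/4}$.
\end{proposition}

\begin{proof}
Given contractions $X_x,Y_y,Z_z$, we must bound the norm of
\[
M=\sum_{z\in G}S_z\otimes Z_z,
\qquad\text{where}\qquad
S_z=\sum_{\substack{x,y\in G\\ x/y=z}}\chi(xy)\,X_x\otimes Y_y .
\]
Inequality~\eqref{eq:cs} with $H=\Id$, $A_z=\Id\otimes Z_z$ and $B_z=S_z\otimes\Id$ gives
\[
\|M\|^2\le N\,\Big\|\sum_{z\in G}S_z^*S_z\Big\| .
\]
The pairs with the same ratio as $(x,y)$ are exactly the pairs $(tx,ty)$ with $t\in G$. Therefore
\[
\sum_{z\in G}S_z^*S_z
=
\sum_{t\in G}\;\sum_{x,y\in G}\chi\big((1+t^2)xy\big)\;X_x^*X_{tx}\otimes Y_y^*Y_{ty}.
\]
For $t=1$, the inner sum has norm at most~$N^2$ by the triangle inequality. For $t\neq1$ we have $1+t^2=(1+t)^2\ne0$. Then \eqref{eq:cs} and~\eqref{eq:hadamard}, applied with the contractions $A_x=X_x^*X_{tx}\otimes\Id$ and $B_y=\Id\otimes Y_y^*Y_{ty}$, show that the inner sum has norm at most $N\sqrt{N+1}$. Since $(N-1)^2(N+1)\le N^3$, we conclude that
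\[
\|M\|^2\le N\Big(N^2+(N-1)N\sqrt{N+1}\Big)\le 2N^{7/2}. \qedhere
\]
\end{proof}

\subsection{Bounding the symmetrized completely bounded norm}

A set $L\subseteq[n]^3$ is a \emph{partial Latin square} if any two coordinates of a triple in~$L$ determine the remaining one.

\begin{lemma}\label{lem:lower}
If $L\subseteq[n]^3$ is a partial Latin square, then every trilinear form $\Psi$ on~$\ell_\infty^n$ satisfies
\[
\|\Psi\|_{\sym}\ge|\Psi|_L:=\sum_{(x,y,z)\in L}|\Psi_{xyz}|.
\]
\end{lemma}

\begin{proof}
For $(x,y,z)\in L$, choose $\theta_{xyz}$ of modulus~$1$ with $\theta_{xyz}\Psi_{xyz}=|\Psi_{xyz}|$. Put $\theta_{xyz}=0$ outside~$L$. In terms of the matrix units $E_{ij}\in M_n$, let
\[
X_x=E_{1x},\qquad Y_y=\sum_{x,z}\theta_{xyz}E_{xz},\qquad Z_z=E_{z1}.
\]
Each of these matrices has at most one nonzero entry, of modulus~$1$, in every row and column, and so is a contraction. As $X_xY_yZ_z=\theta_{xyz}E_{11}$, we get $\|\Psi\|_{\cb}\ge|\Psi|_L$.

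Permuting the three coordinates turns~$L$ into another partial Latin square. So we also have $\|\Psi\circ\pi\|_{\cb}\ge|\Psi|_L$ for every form $\Psi$ and every $\pi\in S_3$. For any decomposition $\Psi=\sum_\pi\Psi_\pi$, it follows that
\[
\sum_{\pi\in S_3}\|\Psi_\pi\circ\pi\|_{\cb}\ge\sum_{\pi\in S_3}|\Psi_\pi|_L\ge|\Psi|_L. \qedhere
\]
\end{proof}

\subsection{Putting the bounds together}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The coefficients of the form~\eqref{eq:form} are $\pm1$ on the $N^2$ triples $(x,y,x/y)$ and zero elsewhere. These triples form a partial Latin square. Lemma~\ref{lem:lower}, Proposition~\ref{prop:upper} and $N\ge n/2$ now give
\[
\|\Phi\|_{\sym}\ge N^2\ge\frac{N^{1/4}}{\sqrt2}\,\|\Phi\|_{\jcb}\ge\frac{n^{1/4}}{2}\,\|\Phi\|_{\jcb}. \qedhere
\]
\end{proof}

\section{Other tensors}\label{sec:other}

The same proof gives the exponent $1/4$ for the form of Bri\"et and Palazuelos, without symmetrizing it. For a prime $p\ge5$ and $\omega=e^{2\pi i/p}$, their form can be written as
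\[
\Phi'(f,g,h)=\sum_{x,y\in\Z/p\Z}\omega^{(y-x)^3}f(x)\,g(y)\,h(2y-x).
\]
Lemma~\ref{lem:lower} gives $\|\Phi'\|_{\sym}\ge p^2$. In the proof of Proposition~\ref{prop:upper}, the pairs with the same third coordinate as $(x,y)$ are now $(x+2t,y+t)$ with $t\in\Z/p\Z$. The inner sum then has coefficients
\[
\omega^{(y-x-t)^3-(y-x)^3}
=\omega^{-3tx^2-3t^2x}\cdot\omega^{6txy}\cdot\omega^{-3ty^2+3t^2y-t^3}.
\]
For $t\ne0$ this is a Fourier matrix multiplied on both sides by diagonal unitaries, so it has norm~$\sqrt p$. Hence $\|\Phi'\|_{\jcb}^2\le p\big(p^2+(p-1)p^{3/2}\big)\le2p^{7/2}$.

No tensor can give an exponent above $1/2$. This follows by a standard random-sign argument (compare \cite[Theorem~2]{BV13}) from Grothendieck's inequality~\cite{Gr53,Pi12}. The latter provides an absolute constant~$K_G$ such that $|\sum_{y,z}\beta(e_y,e_z)\langle v_z,u_y\rangle|\le K_G\|\beta\|$ for every bilinear form~$\beta$ on~$\ell_\infty^n$ and all vectors $u_y,v_z$ in the unit ball of a Hilbert space. Given a trilinear form~$\Psi$ on~$\ell_\infty^n$, contractions $X_x,Y_y,Z_z$ and a unit vector~$\xi$, put $w_x=\sum_{y,z}\Psi_{xyz}Y_yZ_z\xi$. For each $\varepsilon\in\{-1,1\}^n$, the inequality applied to $\beta=\Psi(\varepsilon,\cdot,\cdot)$ gives $\|\sum_x\varepsilon_xw_x\|\le K_G\|\Psi\|$. Averaging over~$\varepsilon$,
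\[
\Big\|\sum_xX_xw_x\Big\|^2\le n\sum_x\|w_x\|^2
=n\,\mathbb E_\varepsilon\Big\|\sum_x\varepsilon_xw_x\Big\|^2\le nK_G^2\|\Psi\|^2 .
\]
Thus $\|\Psi\|_{\sym}\le\|\Psi\|_{\cb}\le K_G\sqrt n\,\|\Psi\|\le K_G\sqrt n\,\|\Psi\|_{\jcb}$. The best exponent in Theorem~\ref{thm:main} therefore lies between $1/4$ and $1/2$, and we do not determine it.

\begin{thebibliography}{99}

\bibitem{BBBLL19}
T.~Bannink, J.~Bri\"et, H.~Buhrman, F.~Labib and T.~Lee,
\emph{Bounding quantum-classical separations for classes of nonlocal games},
Proc. STACS 2019; arXiv:1811.11068.

\bibitem{BS15}
M.~Bavarian and P.~W. Shor,
\emph{Information causality, Szemer\'edi--Trotter and algebraic variants of CHSH},
Proc. ITCS 2015; arXiv:1311.5186.

\bibitem{BP19}
J.~Bri\"et and C.~Palazuelos,
\emph{Failure of the trilinear operator space Grothendieck theorem},
Discrete Analysis 2019:8, 16~pp.; arXiv:1812.09726.

\bibitem{BV13}
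J.~Bri\"et and T.~Vidick,
\emph{Explicit lower and upper bounds on the entangled value of multiplayer XOR games},
Comm. Math. Phys. \textbf{321} (2013), 181--207.

\bibitem{Di76}
P.~G. Dixon,
\emph{The von Neumann inequality for polynomials of degree greater than two},
J. London Math. Soc. (2) \textbf{14} (1976), 369--375.

\bibitem{Gr53}
A.~Grothendieck,
\emph{R\'esum\'e de la th\'eorie m\'etrique des produits tensoriels topologiques},
Bol. Soc. Mat. S\~ao Paulo \textbf{8} (1953), 1--79.

\bibitem{Ha85}
U.~Haagerup,
\emph{The Grothendieck inequality for bilinear forms on $C^*$-algebras},
Adv. Math. \textbf{56} (1985), 93--116.

\bibitem{HM08}
U.~Haagerup and M.~Musat,
\emph{The Effros--Ruan conjecture for bilinear forms on $C^*$-algebras},
Invent. Math. \textbf{174} (2008), 139--163.

\bibitem{Li13}
X.~Li,
\emph{Bilinear Hilbert transforms along curves, I: The monomial case},
Anal. PDE \textbf{6} (2013), 197--220; arXiv:0805.0107.

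\bibitem{OP99}
T.~Oikhberg and G.~Pisier,
\emph{The ``maximal'' tensor product of operator spaces},
Proc. Edinburgh Math. Soc. \textbf{42} (1999), 267--284.

\bibitem{PWPVJ08}
D.~P\'erez-Garc\'ia, M.~M. Wolf, C.~Palazuelos, I.~Villanueva and M.~Junge,
\emph{Unbounded violation of tripartite Bell inequalities},
Comm. Math. Phys. \textbf{279} (2008), 455--486.

\bibitem{Pi78}
G.~Pisier,
\emph{Grothendieck's theorem for noncommutative $C^*$-algebras, with an appendix on Grothendieck's constants},
J. Funct. Anal. \textbf{29} (1978), 397--415.

\bibitem{Pi12}
G.~Pisier,
\emph{Grothendieck's theorem, past and present},
Bull. Amer. Math. Soc. \textbf{49} (2012), 237--323.

\bibitem{PS02}
G.~Pisier and D.~Shlyakhtenko,
\emph{Grothendieck's theorem for operator spaces},
Invent. Math. \textbf{150} (2002), 185--217.

\bibitem{Va74}
N.~Th. Varopoulos,
\emph{On an inequality of von Neumann and an application of the metric theory of tensor products to operators theory},
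J. Funct. Anal. \textbf{16} (1974), 83--100.

\end{thebibliography}

\end{document}
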